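\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\K{\mathfrak K}
\def\T{\mathcal T}
\def\Nd{\mathcal N}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\begin{document}

\title[Rigidity for Roe algebras by a gliding hump]{Rigidity for Roe algebras by a gliding hump, and measured asymptotic expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that two metric spaces with bounded geometry are coarsely equivalent if their Roe algebras are isomorphic, or if their uniform Roe algebras are stably isomorphic. This contains the rigidity theorem of Li, \v{S}pakula and Zhang and needs no geometric hypothesis. One gliding hump lemma replaces the uniform approximability theorems behind the known unconditional proofs, and both cases are treated at once.

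We also give a short proof of the theorem of the same authors that a block-rank-one projection lies in the Roe algebra exactly when its measures form a sequence of measured asymptotic expanders.
\end{abstract}

\maketitle

\section{Introduction}

A metric space $X$ with bounded geometry gives rise to several $C^*$-algebras built from operators of finite propagation. Among them are the Roe algebra $C^*(X)$, the uniform Roe algebra $C^*_u(X)$, its stabilisation $C^*_s(X)$ and the uniform algebra $UC^*(X)$. Up to stable isomorphism they depend only on the coarse geometry of $X$. \v{S}pakula and Willett \cite{SW} raised the question of the converse.

\begin{problem}[Rigidity]\label{problem}
Suppose that $X$ and $Y$ have bounded geometry, and that $C^*(X)\cong C^*(Y)$ or $C^*_s(X)\cong C^*_s(Y)$. Must $X$ and $Y$ be coarsely equivalent?
\end{problem}

Positive answers were first found under extra assumptions: Property A in \cite{SW}, and compactness of certain ghost projections in \cite{BF,BCL}. The main theorem of Li, \v{S}pakula and Zhang \cite[Theorem~A]{LSZ} gives a positive answer when one of the two spaces has no sparse subspace consisting of ghostly measured asymptotic expanders. All assumptions were later removed, by Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} for $C^*_u$ and $C^*_s$, and by Mart\'inez and Vigolo \cite{MV} for $C^*$. The following statement is therefore known, and it contains \cite[Theorem~A]{LSZ}. Our contribution is its proof.

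\begin{introthm}\label{thmA}
For metric spaces $X$ and $Y$ with bounded geometry, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are coarsely equivalent;
\item $C^*_u(X)$ and $C^*_u(Y)$ are stably $*$-isomorphic;
\item $C^*_s(X)\cong C^*_s(Y)$;
\item $UC^*(X)\cong UC^*(Y)$;
\item $C^*(X)\cong C^*(Y)$.
\end{enumerate}
\end{introthm}

The simplest earlier proof of (5)$\Rightarrow$(1) known to us is that of \cite{MV}. It implements the isomorphism by a unitary, shows that the isomorphism is uniformly approximable, and then finds large matrix entries of the unitary by averaging over signs. The middle step is quoted from \cite[Theorems~3.4 and~3.5]{BV}, which build on the Baire category arguments of \cite{BF}. The implication (2)$\Rightarrow$(1) needs further work: see \cite{BBFKVW}, which uses the Shapley--Folkman theorem, or the memoir \cite{MV2}, which passes to suitable submodules. For isomorphisms of unstabilised uniform Roe algebras, T.~Zhang \cite{TZ} has recently avoided Baire category by means of a fourth moment estimate and a paving lemma. His result covers non-metrisable coarse spaces and, like that of Vignati \cite{Vig}, yields a bijective coarse equivalence. We do not address these refinements.

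Our proof does without the uniform approximability theorem. Fix a unit vector $e$ in the coefficient space. We apply operators only to the vectors $\delta_x\otimes e$, and we only use operators over $Y$ with range in $\ell^2(Y)\otimes e$. For a single $x$, the resulting vectors form a totally bounded set. As $x$ varies, the vectors $\delta_x\otimes e$ drift to infinity in $Y$, so the operators can be cut down to far apart finite sets and added up. These two remarks prove Lemma~\ref{lem:hump}. We then apply that lemma twice: with random signs to define a map $X\to Y$, and with a rank-one operator to see that this map is a coarse equivalence. The whole argument occupies Section~\ref{sec:rigidity} and is the same for $C^*_s$, $UC^*$ and $C^*$.

Several ingredients are borrowed. Spatial implementation, and the idea of summing a sparse sequence of operators to reach a contradiction, come from \cite{SW}. The averaging over signs is that of \cite[Proposition~3.2]{MV}. Lemma~\ref{lem:hump} can be seen as a weak form of uniform approximability. The new point is that this weak form has a direct proof and is all that rigidity requires.

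The proof in \cite{LSZ} rests on a second theorem, which is of independent interest. We do not need it for Theorem~\ref{thmA}, but it too has a short proof.

\begin{defn}[{see \cite{LSZ}}]
Let $X_n$, $n\in\N$, be finite metric spaces with probability measures $m_n$. They are \emph{measured asymptotic expanders} if to each $\alpha\in(0,\frac12]$ there correspond $c_\alpha\in(0,1)$ and $R_\alpha>0$ with
\[
m_n(\partial_{R_\alpha}A)>c_\alpha\, m_n(A)\qquad\text{whenever } A\subseteq X_n,\quad \alpha\le m_n(A)\le\tfrac12 .
\]
Here $\partial_RA$ consists of the points of $X_n\setminus A$ within distance $R$ of $A$.
\end{defn}

Let $X=\bigsqcup_nX_n$ be \emph{sparse}: the $X_n$ are finite and non-empty, and $d(X_n,X_k)\to\infty$ as $n+k\to\infty$ with $n\ne k$. Unit vectors $\xi_n\in\ell^2(X_n;\H_0)$ determine the \emph{block-rank-one projection} $P=\bigoplus_n\langle\,\cdot\,,\xi_n\rangle\xi_n$ and the probability measures $m_n(x)=\|\xi_n(x)\|^2$.

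\begin{introthm}[{\cite[Theorem~B]{LSZ}}]\label{thmB}
Let $X$, $P$ and $m_n$ be as above, with $X$ of bounded geometry and $\H_0=\ell^2(\N)$ (respectively $\H_0=\C$). Then $P$ lies in $C^*(X)$ (respectively $C^*_u(X)$) if and only if the $(X_n,m_n)$ are measured asymptotic expanders.
\end{introthm}

The original proof passes to subspaces on which neighbouring points have comparable masses, exhausts these by measured expanders, and compares the given measures with those of auxiliary random walks. The recent quantitative version in \cite{ZZ} follows the same outline. We instead give a pair of nearby points the Metropolis weight $\min\{m(x),m(y)\}$, cf.\ \cite{Met}, which makes any comparison of masses or measures unnecessary. Two steps remain. One is the removal of a maximal F\o lner set, as in \cite{KLVZ,LSZ}. The other is the usual proof of Cheeger's inequality \cite{LS,SJ}, which we include.

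\subsection*{Convention} Metric spaces are non-empty, and isomorphisms of $C^*$-algebras are $*$-isomorphisms. Apart from textbook facts, everything that we use is proved below.

\section{Preliminaries}

\subsection{Metric spaces}
We write $B(x,R)$ for the closed ball and $\Nd_R(A)$ for the closed $R$-neighbourhood of a set $A$. A space $X$ has \emph{bounded geometry} if $\sup_x|B(x,R)|<\infty$ for every $R$. A map $f\colon X\to Y$ is \emph{coarse} if $\sup\{d(f(x),f(x')):d(x,x')\le r\}<\infty$ for every $r$. It is a \emph{coarse equivalence} if, in addition, there is a coarse map $g\colon Y\to X$ such that $fg$ and $gf$ are at bounded distance from the identity maps.

\subsection{Roe-like algebras}
Let $X$ have bounded geometry, let $\H_0$ have orthonormal basis $(h_j)_{j\ge0}$, and put $\H_X=\ell^2(X;\H_0)$. For $A\subseteq X$, let $\chi_A$ be the projection onto $\ell^2(A;\H_0)$, and write $\chi_x=\chi_{\{x\}}$. An operator $T$ on $\H_X$ has \emph{entries} $\chi_xT\chi_{x'}$. It has \emph{propagation at most $r$} if these vanish for $d(x,x')>r$. Let $q_n$ be the projection onto $\ell^2(X)\otimes\operatorname{span}\{h_j:j<n\}$. The algebras
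\[
C^*_s(X)\subseteq UC^*(X)\subseteq C^*(X)
\]
are the norm closures of the sets of finite propagation operators $T$ such that, respectively, $T=q_nTq_n$ for some $n$; the entries of $T$ have uniformly bounded rank; the entries of $T$ are compact. The algebra $C^*_u(X)$ is the closure of the finite propagation operators on $\ell^2(X)$. Thus $C^*_s(X)\cong C^*_u(X)\otimes\K(\H_0)$, where $\K$ denotes the compact operators.

Every $T\in C^*(X)$ has the following two properties, since they pass to norm limits:
\begin{gather}
\chi_FT\text{ is compact for every finite }F\subseteq X,\label{eq:lc}\\
\sup\{\|\chi_AT\chi_B\|:d(A,B)\ge R\}\longrightarrow0\quad\text{as }R\to\infty.\label{eq:ql}
\end{gather}
The same holds in $C^*_u(X)$.

Following \cite{BCL}, we call a $C^*$-algebra $\A$ with $C^*_s(X)\subseteq\A\subseteq C^*(X)$ \emph{Roe-like}. It is \emph{hereditary} if $aTb\in\A$ for all $a,b\in\A$ and $T\in C^*(X)$.

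\begin{lem}\label{lem:hereditary}
The algebras $C^*_s(X)$, $UC^*(X)$ and $C^*(X)$ are hereditary.
\end{lem}

\begin{proof}
By density we may take $a$, $T$, $b$ of finite propagation, with $a$ and $b$ in the defining dense set. If $a=q_na$ and $b=bq_n$, then $aTb=q_naTbq_n$. If $a$ has propagation at most $r$ and entries of rank at most $k$, then the entries of $aTb$ have rank at most $k\sup_x|B(x,r)|$. The case of $C^*(X)$ is trivial.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~3.1]{SW}}]\label{lem:spatial}
An isomorphism $\Phi$ from a Roe-like algebra of $X$ onto a Roe-like algebra of $Y$ has the form $\Phi(a)=UaU^*$ for a unitary $U\colon\H_X\to\H_Y$.
\end{lem}

\begin{proof}
Each algebra contains the compact operators, which then form its smallest non-zero closed ideal. So $\Phi$ restricts to an isomorphism $\K(\H_X)\to\K(\H_Y)$, and every such isomorphism is conjugation by a unitary $U$ \cite[Theorem~2.4.8]{Mur}. For compact $k$ we get $\Phi(a)UkU^*=\Phi(ak)=UakU^*$. Hence $\Phi(a)U=Ua$.
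\end{proof}

\section{Rigidity}\label{sec:rigidity}

This section proves the following result.

\begin{thm}\label{thm:rigidity}
Let $X$ and $Y$ have bounded geometry. If a hereditary Roe-like algebra of $X$ is isomorphic to a hereditary Roe-like algebra of $Y$, then $X$ and $Y$ are coarsely equivalent.
\end{thm}

By Lemma~\ref{lem:spatial}, we may identify $\H_X$ and $\H_Y$ with one Hilbert space $\H$ in such a way that the two algebras become the same algebra $\A$. We regard $X$ and $Y$ as disjoint sets, so that $\chi_A$ is unambiguous for $A\subseteq X$ and for $A\subseteq Y$. The situation is symmetric in $X$ and $Y$, and we will use both lemmas below in both directions.

For $x\in X$ put $e_x=\delta_x\otimes h_0$, and let $p_X$ be the projection onto the closed span of these vectors. Define $e_y$ and $p_Y$ likewise. Both $p_X$ and $p_Y$ lie in $\A$. Set
\[
\T_r(Y)=\{T:\ \|T\|\le1,\ T=p_YT,\ T\text{ has propagation at most $r$ over }Y\}.
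\]
An operator $T\in\T_r(Y)$ has entries of rank at most one over $Y$, so it lies in $C^*(Y)$. Since $\A$ is hereditary in $C^*(Y)$,
\begin{equation}\label{eq:transfer}
Tp_X=p_YTp_X\in\A\subseteq C^*(X)\qquad\text{for all }T\in\T_r(Y).
\end{equation}

\begin{lem}[Gliding hump]\label{lem:hump}
For every $r\ge0$ and $\varepsilon>0$ there is $R\ge0$ such that
\[
\|\chi_{X\setminus B(x,R)}Te_x\|<\varepsilon\qquad\text{for all }x\in X\text{ and }T\in\T_r(Y).
\]
\end{lem}

\begin{proof}
First fix $x$. For finite $F\subseteq Y$, each $Te_x$ is within $\|e_x-\chi_Fe_x\|$ of $T\chi_Fe_x$, which lies in the unit ball of the finite-dimensional space $\operatorname{span}\{e_y:y\in\Nd_r(F)\}$. So $\{Te_x:T\in\T_r(Y)\}$ is totally bounded. As $\chi_{X\setminus B(x,R)}\to0$ strongly, all large $R$ work for this $x$.

Hence, if the lemma fails, there are \emph{distinct} points $x_n$ and operators $T_n\in\T_r(Y)$ with
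\begin{equation}\label{eq:bad}
\|\chi_{X\setminus B(x_n,n)}T_ne_{x_n}\|\ge\varepsilon\qquad(n\in\N).
\end{equation}
For finite $G\subseteq Y$, the operator $\chi_Gp_X$ is compact by \eqref{eq:lc}, because $p_X\in C^*(Y)$. Thus $\chi_Ge_{x_n}\to0$. After passing to a subsequence, which preserves \eqref{eq:bad}, we can therefore find finite sets $F_n\subseteq Y$, pairwise more than $2r$ apart, with
\[
\|e_{x_n}-\chi_{F_n}e_{x_n}\|<\varepsilon/4 .
\]
Indeed, at stage $n$ let $G=\Nd_{2r}(F_1\cup\dots\cup F_{n-1})$, choose the next point so that $\|\chi_Ge_{x_n}\|<\varepsilon/4$, and let $F_n$ be a large finite subset of $Y\setminus G$.

The operators $T_n\chi_{F_n}$ are supported on the disjoint sets $F_n$ and have ranges over the disjoint sets $\Nd_r(F_n)$. So their strong sum $T$ belongs to $\T_r(Y)$. Since $(T-T_n)\chi_{F_n}=0$, we have $\|(T-T_n)e_{x_n}\|<\varepsilon/2$. Now \eqref{eq:bad} gives
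\[
\|\chi_{X\setminus B(x_n,n)}\,Tp_X\,\chi_{x_n}\|\ge\|\chi_{X\setminus B(x_n,n)}Te_{x_n}\|>\varepsilon/2\qquad(n\in\N).
\]
This contradicts \eqref{eq:ql}, as $Tp_X\in C^*(X)$ by \eqref{eq:transfer}.
\end{proof}

Say that a unit vector $\xi\in\H$ is \emph{concentrated} on a subset $A$ of $X$ or of $Y$ if $\|\chi_A\xi\|^2>\frac12$. Two subsets of the same space on which $\xi$ is concentrated must intersect.

\begin{lem}\label{lem:signs}
There are $S\ge0$ and a map $f\colon X\to Y$ such that $e_{f(x)}$ is concentrated on $B(x,S)$ for every $x\in X$.
\end{lem}

\begin{proof}
Let $S$ be the radius given by Lemma~\ref{lem:hump} for $r=0$ and $\varepsilon=\frac12$. Fix $x$ and put $t_y=\|\chi_ye_x\|$ for $y\in Y$, so that $\sum_yt_y^2=1$. For a finite set $F\subseteq\{y:t_y\neq0\}$ and signs $s_y=\pm1$, the operator
\[
T=\sum_{y\in F}s_y\,\langle\,\cdot\,,t_y^{-1}\chi_ye_x\rangle\,e_y
\]
belongs to $\T_0(Y)$, and $Te_x=\sum_{y\in F}s_yt_ye_y$. Average the inequality $\|\chi_{X\setminus B(x,S)}Te_x\|^2<\frac14$ over all choices of signs. The cross terms cancel, and letting $F$ grow we obtain
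\[
\sum_{y\in Y}t_y^2\,\|\chi_{X\setminus B(x,S)}e_y\|^2\le\tfrac14 .
\]
So $\|\chi_{X\setminus B(x,S)}e_y\|^2\le\frac14$ for some $y$, which we take as $f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Take $f$ and $S$ from Lemma~\ref{lem:signs}. By symmetry, and after enlarging $S$, there is also $g\colon Y\to X$ with $e_{g(y)}$ concentrated on $B(y,S)$ for every $y$.

Given $r\ge0$, let $R$ be the radius provided by Lemma~\ref{lem:hump}, with $X$ and $Y$ exchanged, for propagation $r+S$ and $\varepsilon=\frac12$. We claim that
\begin{equation}\label{eq:claim}
e_{x'}\text{ is concentrated on }B(f(x),R)\text{ whenever }d(x,x')\le r.
\end{equation}
Put $u=\chi_{B(x,S)}e_{f(x)}$, so that $\|u\|^2>\frac12$. The rank-one operator $T=\langle\,\cdot\,,u/\|u\|\rangle e_{x'}$ belongs to $\T_{r+S}(X)$ and sends $e_{f(x)}$ to $\|u\|e_{x'}$. Hence $\|u\|^2\,\|\chi_{Y\setminus B(f(x),R)}e_{x'}\|^2<\frac14$, and \eqref{eq:claim} follows.

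If $d(x,x')\le r$, then by \eqref{eq:claim} the vector $e_{x'}$ is concentrated on both $B(f(x),R)$ and $B(f(x'),R)$. So $d(f(x),f(x'))\le2R$, and $f$ is coarse. Next, $e_{g(y)}$ is concentrated on both $B(f(g(y)),R)$ and $B(y,S)$, so $d(f(g(y)),y)\le R+S$ for all $y$. By symmetry, $g$ is coarse and $gf$ is at bounded distance from the identity.
\end{proof}

\begin{rem}
The word ``hereditary'' cannot be omitted from Theorem~\ref{thm:rigidity}. Let $X=\{0,1,2,\dots\}$. Choose a unitary $W\colon\H_\Z\to\H_X$ which, for each $n\ge0$, maps $\ell^2(\{n,-n\};\H_0)$ onto $\delta_n\otimes\H_0$ and fixes $\delta_n\otimes h_j$ for $j\le n$. Then $WC^*_s(\Z)W^*$ lies in $C^*(X)$ and contains the compact operators. If $T=q_nTq_n$ has finite propagation over $X$, then $T$ differs by a finite rank operator from $T'=\chi_{[n,\infty)}T\chi_{[n,\infty)}$, and $T'=WT'W^*$. So $C^*_s(\Z)$ is isomorphic to a Roe-like algebra of $X$, although $\Z$ and $X$ are not coarsely equivalent.
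\end{rem}

\section{Measured asymptotic expanders}

This section is independent of the previous one and prepares the proof of Theorem~\ref{thmB}.

\subsection{Expansion and separated sets}
Call a probability measure $m$ on a finite metric space \emph{$(\varepsilon,R)$-connected} if $\min\{m(A),m(B)\}\le\varepsilon$ whenever $d(A,B)>R$. The next lemma is a form of the quasi-locality criterion in \cite[Section~4.1]{LSZ}.

\begin{lem}\label{lem:connected}
The $(X_n,m_n)$ are measured asymptotic expanders if and only if for every $\varepsilon>0$ there is $R>0$ such that all $m_n$ are $(\varepsilon,R)$-connected.
\end{lem}

\begin{proof}
Assume expansion, let $\varepsilon\le\frac12$, and choose $k$ with $(1+c_\varepsilon)^k\varepsilon>\frac12$. Passing to the $R_\varepsilon$-neighbourhood multiplies the measure of a set by at least $1+c_\varepsilon$, as long as that measure lies in $[\varepsilon,\frac12]$. So $m_n(A)>\varepsilon$ implies $m_n(\Nd_{kR_\varepsilon}(A))>\frac12$. Two sets of measure greater than $\varepsilon$ are therefore within $2kR_\varepsilon$ of each other.

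Conversely, let all $m_n$ be $(\alpha/2,R)$-connected and let $\alpha\le m_n(A)\le\frac12$. Then $m_n(X_n\setminus\Nd_R(A))\le\alpha/2\le\frac14$, so $m_n(\partial_RA)\ge\frac14>\frac13m_n(A)$.
\end{proof}

\subsection{Metropolis weights and the spectral gap}

\begin{prop}\label{prop:approx}
Let $Z$ be a finite metric space whose $R$-balls have at most $N$ points, and let $\xi\in\ell^2(Z;\H_0)$ be a unit vector. Suppose that the measure $m(x)=\|\xi(x)\|^2$ is $(\varepsilon,R)$-connected, where $\varepsilon\le\frac1{20}$. Then for every $k\in\N$ there is a finite rank operator $T$ of propagation at most $kR$ with
\[
\|T-\langle\,\cdot\,,\xi\rangle\xi\|\le\sqrt{2\varepsilon}+\Big(1-\frac1{16N^2}\Big)^k .
\]
\end{prop}

\begin{proof}
We may discard the points where $\xi$ vanishes. Put
\[
a(x,y)=\begin{cases}\min\{m(x),m(y)\}&\text{if }0<d(x,y)\le R,\\0&\text{otherwise,}\end{cases}
\]
and $a(A,B)=\sum_{x\in A,\,y\in B}a(x,y)$. Note that $\sum_ya(x,y)\le Nm(x)$.

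\emph{Step 1: large sets expand.} Let $A\subseteq Z$. From each pair $(x,y)\in A\times A^c$ with $d(x,y)\le R$, delete a point of least mass. The total mass deleted is at most $a(A,A^c)$, and the remaining parts of $A$ and $A^c$ are more than $R$ apart. Hence
\begin{equation}\label{eq:weak}
\min\{m(A),m(A^c)\}\le a(A,A^c)+\varepsilon .
\end{equation}

\emph{Step 2: removing a F\o lner set.} Let $F$ be maximal under inclusion among the sets with $m(F)\le\frac35$ and $a(F,F^c)\le\frac12m(F)$; the empty set is one such. Put $V=F^c$. Since $\frac12m(F)+\varepsilon<\frac25\le m(V)$, inequality \eqref{eq:weak} gives $m(F)\le\frac12m(F)+\varepsilon$. Thus $m(F)\le2\varepsilon\le\frac1{10}$.

If $\emptyset\ne A\subseteq V$ and $m(A)\le\frac12$, then $m(A\cup F)\le\frac35$, and maximality gives
\[
\tfrac12m(A)+\tfrac12m(F)<a(A\cup F,V\setminus A)\le a(A,V\setminus A)+\tfrac12m(F).
\]
Therefore
\begin{equation}\label{eq:cheeger}
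a(A,V\setminus A)\ge\tfrac12m(A)\qquad\text{for all }A\subseteq V\text{ with }m(A)\le\tfrac12 .
\end{equation}

\emph{Step 3: Cheeger's inequality.} On $\ell^2(V;m)$ consider the Laplacian and its quadratic form,
\begin{align*}
\Delta\varphi(x)&=\frac1{m(x)}\sum_{y\in V}a(x,y)\big(\varphi(x)-\varphi(y)\big),\\
\E(\varphi)&=\langle\Delta\varphi,\varphi\rangle=\sum_{\{x,y\}}a(x,y)|\varphi(x)-\varphi(y)|^2,
\end{align*}
where the last sum is over unordered pairs in $V$. We have $\sum_{\{x,y\}}a(x,y)(|\varphi(x)|+|\varphi(y)|)^2\le2N\|\varphi\|^2$, and in particular $0\le\Delta\le2N$.

Let $\psi\ge0$ with $m(\{\psi>0\})\le\frac12$. Apply \eqref{eq:cheeger} to the sets $\{\psi^2>t\}$, integrate over $t>0$, and use the Cauchy--Schwarz inequality:
\[
\tfrac12\|\psi\|^2\le\sum_{\{x,y\}}a(x,y)|\psi(x)^2-\psi(y)^2|\le\E(\psi)^{1/2}(2N)^{1/2}\|\psi\| .
\]
So $\E(\psi)\ge\|\psi\|^2/(8N)$. If $\varphi$ is real and orthogonal to the constants, and $t$ is a median of $\varphi$ on $V$, this applies to $\psi_\pm=(\varphi-t)_\pm$ and yields
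\[
\E(\varphi)\ge\E(\psi_+)+\E(\psi_-)\ge\frac{\|\varphi-t\|^2}{8N}\ge\frac{\|\varphi\|^2}{8N}.
\]
As $\Delta$ is a real matrix, its spectrum on the orthogonal complement of the constants lies in $[\frac1{8N},2N]$. Let $Q$ be the projection onto the constants and $M=1-\Delta/(2N)$. Then $\|M^k-Q\|\le(1-\frac1{16N^2})^k$.

\emph{Step 4: the approximant.} The map $J\varphi=\varphi\xi$, extended by zero on $F$, is an isometry $\ell^2(V;m)\to\ell^2(Z;\H_0)$ which preserves supports. So $T=JM^kJ^*$ has finite rank and propagation at most $kR$. Finally, $JQJ^*$ is the projection onto $\C\chi_V\xi$. Its distance from $\langle\,\cdot\,,\xi\rangle\xi$ is the sine of the angle between $\chi_V\xi$ and $\xi$, namely $\sqrt{m(F)}\le\sqrt{2\varepsilon}$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Conditions (2) and (3) are equivalent because $C^*_s(X)\cong C^*_u(X)\otimes\K(\H_0)$. Each of (3), (4) and (5) implies (1), by Lemma~\ref{lem:hereditary} and Theorem~\ref{thm:rigidity}.

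The converse is classical, and we recall the argument of \cite[Theorem~4]{BNW}. Let $f\colon X\to Y$ be a coarse equivalence. Both $X$ and $Y$ map onto $f(X)$ by surjective coarse equivalences, so we may assume that $f$ is surjective. Its fibres have uniformly bounded diameter, hence at most $K$ points for some $K$. Write $f^{-1}(y)=\{x_{y,i}:0\le i<k_y\}$ and define a unitary $W\colon\H_X\to\H_Y$ by
\[
W(\delta_{x_{y,i}}\otimes h_j)=\delta_y\otimes h_{k_yj+i}.
\]
Then $W\chi_{f^{-1}(y)}W^*=\chi_y$ and $q_n\le Wq_nW^*\le q_{Kn}$. So conjugation by $W$ and by $W^*$ preserves finite propagation, as well as each of the three conditions defining $C^*_s$, $UC^*$ and $C^*$. This gives (3), (4) and (5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $A,B\subseteq X_n$ we have
\[
\|\chi_AP\chi_B\|=\sqrt{m_n(A)m_n(B)}\ge\min\{m_n(A),m_n(B)\}.
\]
If $P$ lies in $C^*(X)$ or $C^*_u(X)$, then \eqref{eq:ql} and Lemma~\ref{lem:connected} show that the $(X_n,m_n)$ are measured asymptotic expanders.

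Conversely, assume that they are, and let $0<\varepsilon\le\frac1{20}$. Lemma~\ref{lem:connected} gives $R$ such that all $m_n$ are $(\varepsilon,R)$-connected. Put $N=\sup_x|B(x,R)|$ and choose $k$ with $(1-\frac1{16N^2})^k\le\varepsilon$. Applying Proposition~\ref{prop:approx} to each $\xi_n$ gives operators $T_n$ such that $\bigoplus_nT_n$ has propagation at most $kR$, has entries of finite rank, and lies within $\sqrt{2\varepsilon}+\varepsilon$ of $P$. As $\varepsilon$ is arbitrary, $P$ lies in $C^*(X)$, or in $C^*_u(X)$ when $\H_0=\C$.
\end{proof}

\end{document}
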